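# Lagrangian mean curvature flow with boundary and triple junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Lambert and Wood constructed a Lagrangian mean curvature flow for a single sheet with boundary in a Calabi–Yau manifold. We extend their theorem to Lagrangian networks of any dimension, whose sheets meet in threes along moving edges. The ambient space may be any Kähler–Einstein manifold or Kähler–Ricci flow. We prove a sharp blow-up rate at the singular time. We also show that their boundary injectivity singularity can occur with bounded curvature only when the supporting Lagrangian has a self-tangency. For junctions of four or more sheets, the Lagrangian condition need not be preserved.

## 1. Introduction

### 1.1 Known results

Smoczyk [Sm] proved that mean curvature flow preserves closed Lagrangians in Kähler–Einstein manifolds and along Kähler–Ricci flow; see also [LP, §2].

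For Lagrangians with boundary, the best result I know is the main theorem of Evans, Lambert and Wood [ELW, Theorem 1]. Let $\Sigma_t$ be an oriented Lagrangian mean curvature flow in a Calabi–Yau manifold. Let $L_0$ be a compact oriented Lagrangian with boundary on $\Sigma_0$, such that the two Lagrangian angles differ there by a constant not in $\pi\mathbb Z$. Then the flow with these boundary conditions exists for a short time, is unique, and stays Lagrangian. At a finite maximal time, at least one of the following happens:

- (a) the curvature of $\Sigma_t$ blows up;
- (b) the curvature of $L_t$ blows up;
- (c) the boundary injectivity radius of $L_t$ degenerates.

No rate is given. The authors propose two extensions, to Kähler–Einstein manifolds and to Lagrangian networks.

Short-time existence of mean curvature flow with triple edges in Euclidean space was proved by Depner, Garcke and Kohsaka [DGK] for hypersurface clusters, and by Schulze and White [SW] in any codimension with equal angles. The latter also give a qualitative continuation criterion in codimension one. These results do not concern the Lagrangian condition.

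### 1.2 Setting

Let $(Y,J)$ be a complex $n$-manifold with a smooth family of Kähler metrics $\bar g_t=\langle\cdot,\cdot\rangle$, $0\le t<T_0\le\infty$. Put $\bar\omega=\langle J\cdot,\cdot\rangle$ and $\rho=\mathrm{Ric}(J\cdot,\cdot)$. Assume that, for a constant $\lambda$,
$$\partial_t\bar\omega=-\rho+\lambda\bar\omega. \tag{1}$$
Fixed Kähler–Einstein metrics are included.

The *support* is a smooth family of Lagrangian immersions $G_t:\Sigma\to Y$, where $\partial\Sigma=\emptyset$, together with a smooth function $\beta:\Sigma\times[0,T_0)\to(0,\pi)$ such that
$$(\partial_tG)^\perp=H_\Sigma+J\nabla\beta. \tag{2}$$
For constant $\beta$ this is Lagrangian mean curvature flow. Another example is any fixed Lagrangian in a Calabi–Yau manifold whose angle $\theta_\Sigma$ lies in $(0,\pi)$, with $\beta=\pi-\theta_\Sigma$.

Let $L$ be a compact $n$-manifold, possibly disconnected or non-orientable. Write $\partial L=B\sqcup\tilde\Gamma$, each part a possibly empty union of components, and let $q:\tilde\Gamma\to\Gamma$ be a three-sheeted covering. Near a point of $\Gamma$ we index the sheets by $a=1,2,3$. Near a point of $B$ there is only $a=1$. Fix a locally constant weight $\sigma>0$ on $L$ such that $\sigma_1,\sigma_2,\sigma_3$ satisfy the strict triangle inequalities at each point of $\Gamma$.

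A *network* at time $t$ is a smooth immersion $F:L\to Y$, together with a smooth map $f:B\to\Sigma$, satisfying the incidence conditions
$$F\text{ is constant on the fibres of }q,\qquad F|_B=G_t\circ f, \tag{3}$$
and the angle conditions
$$\sum_a\sigma_a\mu_a=0\ \text{ on }\Gamma,\qquad \sin\beta\,\langle\mu,\nu\rangle=\cos\beta\,\langle\mu,J\nu\rangle\ \text{ on }B. \tag{4}$$
Here $\mu$ is the outward unit conormal of $L$, and $\nu$ is either unit normal of $f(B)$ in $\Sigma$. For $\sigma\equiv1$ the first condition is the usual $120^\circ$ condition. The second is that of [ELW], with $\beta=\pi/2-\alpha$. The network is *Lagrangian* if $F^*\bar\omega=0$.

Fix $p>n+2$. A *flow* is a continuous family of networks $(F_t,f_t)$, smooth for $t>0$, with $F$ of class $W^{2,1}_p$ up to $t=0$, such that
$$(\partial_tF)^\perp=H. \tag{5}$$
In particular $F_t\to F_0$ in $C^1$. This class contains the solutions of [ELW]. Reparametrisations are time-dependent diffeomorphisms of $L$ that permute the fibres of $q$.

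The *width* $w$ is the least positive length of a geodesic of $L$ that leaves $\partial L$ orthogonally and ends on $\partial L$, with $w=\infty$ if there is none. It is twice the boundary injectivity radius of [ELW]. With $A$ the second fundamental form, put
$$\Lambda=1+\sup_L|A|,\qquad K=\Lambda+1/w.$$
A flow is *confined* if the images of $F$ and $f$ are relatively compact in $Y$ and $\Sigma$. This is automatic when $Y$ and $\Sigma$ are compact.

### 1.3 New results

**Theorem 1.** *Every Lagrangian network at time $0$ is the initial value of a maximal flow on an interval $[0,T)$, $0<T\le T_0$, unique up to reparametrisation. Moreover:*

1. *$F_t$ is Lagrangian for every $t<T$.*
2. *If $T<T_0$ and the flow is confined, there is $c>0$ such that*
$$K(t)\ge \frac{c}{\sqrt{T-t}}\qquad\text{for all }t<T.$$

Call a pair $y\neq y'$ in $\Sigma$ a *degenerate double point* of $G_T$ if $G_T(y)=G_T(y')$, the two tangent planes meet in dimension at least $n-1$, and the planes coincide in case $\beta(y,T)=\beta(y',T)$. For constant $\beta$ this means a self-tangency.

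**Theorem 2.** *In Theorem 1, suppose that $\Gamma=\emptyset$, that $T<T_0$, and that the flow is confined. If $G_T$ has no degenerate double point, for instance if it is injective, then*
$$\liminf_{t\to T}\,(T-t)\sup_L|A|^2>0.$$

Section 5 shows that the rate is attained and that the hypothesis on double points cannot be dropped.

**Theorem 3.** *Let $n\ge2$ and $k\ge4$, and allow $q$ to be $k$-sheeted. There is a Lagrangian network in a flat torus, with $B=\emptyset$ and $\sigma\equiv1$, that is not the initial value of any flow through Lagrangian networks.*

The setting of [ELW] is the case where $\Gamma=\emptyset$, $\beta$ is constant and $Y$ is Calabi–Yau. There, for complete $Y$ and $\Sigma$, bounds on $|A|$ and $|A_\Sigma|$ bound all speeds (see the proof of Lemma 4), and so imply confinement. Thus Theorem 1 recovers their alternatives while the support exists. Theorem 2 removes alternative (c) unless $\Sigma_T$ has a self-tangency.

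We do not treat corners at which several edges meet, or at which an edge meets $\Sigma$.

**Method and credit.** The edge of a flow is not known in advance to be isotropic, and the sheets are coupled along it. We therefore replace the boundary maximum principle of [ELW] by an $L^2$ estimate. The main observation is that the complex volume elements of the three sheets form a triangle, whose side lengths are constant to second order in $F^*\bar\omega$.

The Maslov form of a totally real submanifold, and the interior identities, follow Smoczyk, Borrelli and Lotay–Pacini [LP]. An $L^2$ argument without boundary appears in [BWW]. The gauge in Section 3 is a version of that in [DGK], made local in the spirit of the hodograph transform of Kinderlehrer, Nirenberg and Spruck. A splitting into Dirichlet and Neumann problems also appears in [SW]. The space $W^{2,1}_p$ was used for planar networks in [GMP], and the use of $t\partial_t$ for smoothing goes back to Angenent.

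## 2. The Lagrangian condition is preserved

Let $Z$ be the normal bundle of the edge in $Y$ over $\Gamma$, and let $Z=\mathbb R\nu$ over $B$. Let $N_a$ be the normal space of sheet $a$, and define
$$j:Z\to\bigoplus_aN_a,\qquad jz=(z^{\perp_a})_a.$$
On $\Gamma$, condition (4) gives
$$\langle\mu_1,\mu_2\rangle=\frac{\sigma_3^2-\sigma_1^2-\sigma_2^2}{2\sigma_1\sigma_2}\in(-1,1).$$
On $B$ it gives $|\langle\mu,\nu\rangle|\le|\cos\beta|$. Hence $|z|\le C|jz|$ for every network, Lagrangian or not. Constants here depend on the weights and on the background over compact sets.

**Lemma 4.** *The second fundamental form $A^\partial$ of $\partial L$ in $Y$ satisfies $|A^\partial|\le C\Lambda$. Along a flow, the part $V$ of $\partial_tF$ normal to $\partial L$ satisfies $|V|\le C\Lambda$.*

*Proof.* On $\Gamma$ we have $jA^\partial(e,e)=(A_a(e,e))_a$ and $jV=(H_a)_a$. On $B$, for unit $e$, the vectors $A^\partial(e,e)-A_\Sigma(e,e)$ and $V-(\partial_tG)^\perp$ lie in $Z$, and their images under $j$ are $O(\Lambda)$. ∎

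**Proposition 5.** *If a flow has Lagrangian initial value and $\Lambda^2$ is integrable near $t=0$, then it is Lagrangian at all times.*

*Proof.* Put $\omega=F^*\bar\omega$ and $E=\frac12\int_L\sigma|\omega|^2$. We show that
$$E'\le C\Lambda^2E \tag{6}$$
on any compact time interval on which $|\omega|$ is sufficiently small. Since $\omega$ and $E$ are continuous up to $t=0$, Gronwall's inequality and a continuity argument then give $\omega\equiv0$. We write $\mathcal R$ for any quantity bounded in absolute value by
$$C\Lambda^2\int_L|\omega|^2+C\Lambda\int_{\partial L}|\omega|^2.$$

*Step 1: interior identities.* Since $|\omega|$ is small, $F$ is totally real. A local orthonormal tangent frame therefore gives a nonzero section $s=e_1\wedge\dots\wedge e_n$ of the complex line bundle $F^*\bigwedge^n_{\mathbb C}TY$. The Maslov form
$$\xi=\operatorname{Im}(\bar\nabla s/s)$$
does not depend on the frame. The line bundle has curvature $-iF^*\rho$, so $d\xi=-F^*\rho$.

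The Hermitian Gram matrix of the frame is $(\delta_{kl}-i\omega_{kl})$. Differentiating $s$ gives
$$\xi(X)=\sum_k\langle A(X,e_k),Je_k\rangle+O(|A||\omega||X|).$$
Since $\bar\nabla\bar\omega=0$,
$$(\nabla_X\omega)(U,U')=\bar\omega(A(X,U),U')+\bar\omega(U,A(X,U')).$$
In particular $|\nabla\omega|\le C\Lambda$. Taking the trace gives
$$\eta:=\bar\omega(H,dF\,\cdot)+\xi=-d^*\omega+O(\Lambda|\omega|). \tag{7}$$
On a Lagrangian, $\eta=0$.

Write $\partial_tF=H+dF(X)$. By (1) and Cartan's formula, $\omega$ and the induced metric $g$ satisfy
$$\partial_t\omega=d\eta+\lambda\omega+\mathcal L_X\omega,\qquad \partial_tg=\mathcal L_Xg+O(\Lambda^2).$$
The Lie derivatives contribute $\frac12\int_{\partial L}\sigma|\omega|^2\langle V,\mu\rangle$ to $E'$. This is of type $\mathcal R$ by Lemma 4.

Let $\omega^\top$ and $\omega^\mu$ be the restrictions of $\omega$ and $\iota_\mu\omega$ to $\partial L$. Integrating by parts and using (7),
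$$E'\le-\frac12\int_L\sigma|d^*\omega|^2+\int_{\partial L}\sigma\langle\omega^\mu,\eta\rangle+\mathcal R. \tag{8}$$

Conditions (3) and (4), and the fact that $\Sigma$ is Lagrangian, give
$$\omega_1^\top=\omega_2^\top=\omega_3^\top\ \text{ and }\ \sum_a\sigma_a\omega_a^\mu=0\ \text{ on }\Gamma,\qquad\omega^\top=0\ \text{ on }B. \tag{9}$$
Also $H=V-\langle V,\mu\rangle\mu$. So, as forms on $\partial L$,
$$\eta=\bar\omega(V,\cdot)+\xi+O(\Lambda|\omega|). \tag{10}$$

*Step 2: the boundary term on $\Gamma$.* Choose a local orthonormal frame $e_1,\dots,e_{n-1}$ of the edge, and put $s_a=e_1\wedge\dots\wedge e_{n-1}\wedge\mu_a$. By (4),
$$\sigma_1s_1+\sigma_2s_2+\sigma_3s_3=0.$$
These three vectors lie in one complex line, so the law of cosines gives
$$\cos\arg\frac{s_1}{s_2}=\frac{\sigma_3^2|s_3|^2-\sigma_1^2|s_1|^2-\sigma_2^2|s_2|^2}{2\sigma_1\sigma_2|s_1||s_2|}.$$

The function $|s|^2=\det(\delta_{kl}-i\omega_{kl})$ is an even, orthogonally invariant polynomial in $\omega$ with constant term $1$. Hence $|s|$ is close to $1$, and
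$$\big|d|s|\big|\le C|\omega||\nabla\omega|\le C\Lambda|\omega|.$$
By the strict triangle inequalities, the cosine stays in a compact subset of $(-1,1)$. The same holds for the other pairs of sheets. Therefore, on $\Gamma$,
$$\xi_a-\xi_b=d\arg(s_a/s_b)=O\Big(\Lambda\sum_c|\omega_c|\Big).$$

The vector $V$ is common to the three sheets. By (10), the same bound holds for $\eta_a-\eta_b$. By (9),
$$\sum_a\sigma_a\langle\omega_a^\mu,\eta_a\rangle=\sum_a\sigma_a\langle\omega^\mu_a,\eta_a-\eta_1\rangle=O\Big(\Lambda\sum_a|\omega_a|^2\Big).$$

*Step 3: the boundary term on $B$.* Here $e_1,\dots,e_{n-1},\nu$ is a unitary frame, and
$$e_1\wedge\dots\wedge e_{n-1}\wedge\mu=\zeta\,e_1\wedge\dots\wedge e_{n-1}\wedge\nu,\qquad \zeta=\langle\mu,\nu\rangle+i\langle\mu,J\nu\rangle\ne0.$$
Condition (4) says that $\arg\zeta=\beta$ modulo $\pi$. Thus $\xi=f^*(\xi_\Sigma+d\beta)$ on $B$.

On the other hand, $V-(\partial_tG)^\perp$ is tangent to $\Sigma$. By (2), and by (7) applied to $\Sigma$,
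$$\bar\omega(V,\cdot)=\bar\omega(H_\Sigma+J\nabla\beta,\cdot)=-f^*(\xi_\Sigma+d\beta)\quad\text{on }B.$$
So (10) gives $\eta=O(\Lambda|\omega|)$ on $B$. Together with Step 2, this shows that the boundary integral in (8) is of type $\mathcal R$.

*Step 4: a Gaffney inequality for networks.* We have $d\omega=0$, and the curvature of $g$ is $O(\Lambda^2)$. The Weitzenböck formula gives
$$\int_L\sigma|\nabla\omega|^2=\int_L\sigma|d^*\omega|^2+\int_{\partial L}\sigma\big(\langle\nabla_\mu\omega,\omega\rangle+\langle d^*\omega,\omega^\mu\rangle\big)+\mathcal R.$$
Let $k,l$ run over directions tangent to $\partial L$. In the boundary integrand, the terms containing $\nabla_\mu\omega_{\mu l}$ cancel. Closedness gives $\nabla_\mu\omega_{kl}=\nabla_k\omega_{\mu l}-\nabla_l\omega_{\mu k}$. The expression in parentheses is therefore
$$\sum_{k,l}\big(\omega_{kl}\nabla_k\omega_{\mu l}-\omega_{\mu l}\nabla_k\omega_{kl}\big)=\langle d\omega^\mu,\omega^\top\rangle+\langle d^*\omega^\top,\omega^\mu\rangle+O(\Lambda|\omega|^2).$$
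On the right, $d$ and $d^*$ are those of $\partial L$, and the error is controlled by Lemma 4.

By (9), the first two terms vanish on $B$, and their weighted sum over the sheets vanishes on $\Gamma$. Thus (8) becomes
$$E'\le-\frac12\int_L\sigma|\nabla\omega|^2+\mathcal R.$$
The induced metrics are uniformly equivalent on our time interval. So the trace inequality
$$\int_{\partial L}|\omega|^2\le C\int_L\big(|\omega|^2+|\omega||\nabla\omega|\big)$$
holds with a fixed constant. Young's inequality now gives (6). ∎

## 3. Existence for a time comparable to $K^{-2}$

**Proposition 6.** *Fix $T_1<T_0$ and compact sets $Y_1\subset Y$, $\Sigma_1\subset\Sigma$. There is $c>0$ with the following property. Let $(F_0,f_0)$ be a Lagrangian network at a time $t_0\le T_1$, with images in $Y_1$ and $\Sigma_1$. Then a flow starting from it exists on $[t_0,t_0+cK(F_0)^{-2})$, and $\Lambda^2$ is integrable near $t_0$. Every other flow starting from it agrees with this one for a short time, up to reparametrisation.*

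### 3.1 Parabolic estimates

Put $\kappa=1-(n+2)/p>0$. Let $D\subset\mathbb R^n$ be a ball, or a half-ball in $\{x_n\ge0\}$, centred at $0$ and of radius between $1$ and $40$. Let $S$ be its flat boundary, which is empty for a ball. Unknowns take values in a Euclidean space with a fixed orthogonal splitting, written $v=(v',v'')$.

For $0<\tau\le1$, let $\mathbb X(D)$ consist of the functions in $W_p^{2,1}(D\times(0,\tau))$ that vanish at $t=0$. Extend all functions to negative times by their values at $t=0$. Let $\|\cdot\|_\partial$ be the norm of
$$W_p^{1-1/p,\,(1-1/p)/2}(S\times(-1,\tau)).$$
It is the $L^p$ norm plus weighted $L^p$ norms of first differences. Put $|v|_*=\sup(|v|+|Dv|)+\|v\|_\partial$.

We use the following standard facts; see [LSU, Ch. II §3 and Ch. IV] and [DHP]. The constants are independent of $\tau$, since we may work on $(-1,\tau)$.

**(P1)** For $v\in\mathbb X$,
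$$\|Dv\|_\partial\le C\|v\|_{\mathbb X},\qquad |Dv|\le Ct^{\kappa/2}\|v\|_{\mathbb X},\qquad |v|\le Ct^{(1+\kappa)/2}\|v\|_{\mathbb X}.$$

**(P2)** For some $k$ and all $0<s\le1$, we have $|v|_*\le s\|v\|_{\mathbb X}+Cs^{-k}\|v\|_{L^p}$. Since $\|v\|_{L^p}\le\tau\|v\|_{\mathbb X}$, the ratio $|v|_*/\|v\|_{\mathbb X}$ tends to $0$ uniformly as $\tau\to0$.

**(P3)** $\|g_1g_2\|_\partial\le C(\sup|g_1|\,\|g_2\|_\partial+\sup|g_2|\,\|g_1\|_\partial)$, and $\sup_S|g_1|\le C\|g_1\|_\partial$.

**(P4)** On a half-space, let $\phi\in L^p$, and let $g$ vanish at $t=0$ with $\|g\|_\partial<\infty$. The problem
$$\partial_tv-\Delta v=\phi,\qquad v''=0,\quad\partial_nv'=g\quad\text{on }\{x_n=0\}$$
has a unique solution in $\mathbb X$, and $\|v\|_{\mathbb X}\le C(\|\phi\|_{L^p}+\|g\|_\partial)$. These are uncoupled scalar Dirichlet and Neumann problems. The same holds on $\mathbb R^n$ without boundary data.

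Apply (P4) to $v$ times a radial cutoff. If $v''=0$ on $S$ and $\frac12\le r<r'\le1$, this gives
$$\|v\|_{\mathbb X(rD)}\le C\big(\|\partial_tv-\Delta v\|_{L^p}+\|\partial_nv'\|_\partial\big)+\frac{C}{(r'-r)^2}\sup(|v|+|Dv|), \tag{11}$$
with the right side taken over $r'D$.

We also use the iteration lemma [Gi, Ch. V, Lemma 3.1]. If $\Theta\geq 0$ is bounded and
$$\Theta(r)\le\tfrac12\Theta(r')+M(r'-r)^{-k}\qquad\text{for all }r_0\le r<r'\le r_1,$$
then $\Theta(r_0)\le C_kM(r_1-r_0)^{-k}$.

Consider systems of the form
$$\begin{aligned}&\partial_tu-\Delta u=Q(x,t,u,Du)\cdot D^2u+R(x,t,u,Du)&&\text{in }D,\\ &u''=0,\qquad\partial_nu'=h(x,t,u,Du)&&\text{on }S.\end{aligned} \tag{12}$$
The coefficients are smooth for $x\in\bar D$, $0\le t\le1$ and $|u|+|Du|\le\delta$, and there satisfy
$$|Q|+|\partial h/\partial(Du)|\le\vartheta. \tag{13}$$
The number $\vartheta=\vartheta(n,p)>0$ is fixed small enough for the absorptions below.

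**Lemma 7.** *Let $u\in W^{2,1}_p(D\times(0,\tau))$ solve (12), with $|u|+|Du|\le\delta$ and initial value $u_0\in C^2(\bar D)$. Let $r_0<1$.*

*(i) We have $\|u-u_0\|_{\mathbb X(r_0D)}\le C$, where $C$ depends only on $n,p,r_0,\delta$ and on bounds for $\|u_0\|_{C^2}$, $\sup|R|$ and $\|h\|_{C^1}$.*

*(ii) If $u_0=0$, then $u$ is smooth on $r_0D\times(0,\tau]$, and $|D^2u|=O(t^{(\kappa-1)/2})$ there.*

*Proof.* (i) Put $v=u-u_0$ and $\Theta(r)=\|v\|_{\mathbb X(rD)}$. On $r'D$, the equation gives
$$\|\partial_tv-\Delta v\|_{L^p}\le\vartheta\,\Theta(r')+C.$$
Estimating first differences of $h(x,t,u,Du)$ by the mean value theorem gives
$$\|\partial_nv'\|_\partial\le C_n\vartheta\|Dv\|_\partial+C\|v\|_\partial+C.$$
Both $v$ and $Dv$ are bounded. So (11), (P1) and (P2) give $\Theta(r)\le\frac12\Theta(r')+C(r'-r)^{-2}$. The iteration lemma applies.

(ii) Let $\mathcal D$ be one of $\partial_1,\dots,\partial_{n-1},t\partial_t$. Let $v$ be the corresponding difference quotient,
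$$\frac{u(x+se_l,t)-u(x,t)}s\qquad\text{or}\qquad\frac{u(x,t)-u(x,(1-s)t)}s.$$
On a slightly smaller domain, $v$ belongs to $\mathbb X$ and is bounded in $L^p$ as $s\downarrow0$. It solves
$$\partial_tv-\Delta v=Q\cdot D^2v+R_1\cdot(v,Dv)+\phi,\qquad v''=0,\qquad\partial_nv'=h_1\cdot Dv+h_0v+g.$$
Here $|Q|,|h_1|\le\vartheta$. Uniformly in $s$, the functions $R_1,\phi$ are bounded in $L^p$, and $h_0,h_1,g$ are bounded in $\|\cdot\|_\partial$. By (11), (P1) and (P3), the function $\Theta(r)=\|v\|_{\mathbb X(rD)}$ satisfies
$$\Theta(r)\le\tfrac14\Theta(r')+C(r'-r)^{-2}|v|_*+C.$$
By (P2) and the iteration lemma, $v$ is bounded in $\mathbb X$ on smaller domains. Hence $\mathcal Du\in\mathbb X$ there.

Now argue by induction on $|\gamma|$. Difference quotients of $\mathcal D^\gamma u$ solve a problem of the same form. Each new interior term has at most one factor that is merely in $L^p$, and its other factors are bounded. The new boundary terms are controlled by (P3). So $\mathcal D^\gamma u\in\mathbb X(r_0D)$ for every $\gamma$.

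By (P1), $D\partial_lu$ is bounded for $l<n$, and $|t\partial_tu|\le Ct^{(1+\kappa)/2}$. By (13), the equation can be solved for $\partial_n^2u$. This gives the bound on $D^2u$. Differentiating that identity repeatedly bounds all remaining derivatives for $t$ away from $0$. ∎

### 3.2 Charts and gauges

Translate $t_0$ to $0$. Rescale lengths by $K(F_0)/\varepsilon$, and time by the square of this factor. Below, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, *uniformly in $F_0$*.

By Lemma 4, we now have $|A|+|A^\partial|=o(1)$ and $w\ge1/\varepsilon$. By the Gauss and Ricci equations, the curvatures of $L$, of $\partial L$ and of the normal bundle are $o(1)$.

**Charts.** About a point of $\Gamma$ or $B$, use geodesic coordinates $x'$ on $\partial L$ and arclength $x_n$ along inward normal geodesics. Take $D$ to be the half-ball of radius $40$. At $\Gamma$ the same $D$ parametrises all three sheets. About a point at distance at least $6$ from $\partial L$, use geodesic coordinates on the ball $D$ of radius $4$.

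On a large fixed ball in $Y$ about the image point, choose coordinates in $\mathbb C^n$ in which $\bar g_t$ and $J$ are $o(1)$-close to the standard structures, in every $C^k$, for $0\le t\le1$. At $B$ let these coordinates depend on $t$, so that the relevant branch of $G_t(\Sigma)$ is $\mathbb R^n$. Their time derivatives are $o(1)$.

Since $F_0$ is Lagrangian, we can arrange that its sheets are tangent at the centre to
$$P_a(x)=(x',e^{i\beta_a}x_n).$$
At $\Gamma$ we have $\sum_a\sigma_ae^{i\beta_a}=0$. At $B$, $\beta_1$ is the value of $\beta$ at the centre. These flat models range over a compact family.

The Jacobi equation and the curvature bounds show that $F_{0,a}=P_a+o(1)$ in $C^1(D)$. In particular the coordinate maps are injective. The same holds on half-balls of any larger fixed radius. If two normal geodesics of length at most $40$ met, both would be coordinate lines in one such larger chart. So the normal collar of depth $40$ is embedded.

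Fix finitely many charts such that the sets $\frac14D$ cover $L$.

**The global gauge.** Give $\bigoplus_aN_a$ the inner product $\sum_a\sigma_a\langle\cdot,\cdot\rangle$, and put $W=jZ$. Identify tangent and normal spaces along the collar by tangential and normal parallel transport.

A normal field $u$ along $F_0$ then gives, at $x=(x',x_n)$, an element
$$(u_a)_a=u'+u''\in W\oplus W^\perp.$$
Put $z=j^{-1}u'\in Z$. Using exponential maps at time $0$, define
$$\mathcal E(x',t,z)=z\ \text{ over }\Gamma,\qquad \mathcal E(x',t,z)=\exp_{F_0(x')}^{-1}G_t\big(\exp^\Sigma_{f_0(x')}z\big)\ \text{ over }B.$$
Fix a cutoff $\chi$ equal to $1$ near $0$ and supported in $[0,1)$. Set
$$\Phi_a(x,t,u)=\exp_{F_{0,a}(x)}\Big(u_a+\chi(x_n)\big(\mathcal E(x',t,z)-z^{\perp_a}\big)\Big).$$
Outside the collar put $\Phi=\exp_{F_0}u$.

If $u''=0$ on the boundary, then $u_a=z^{\perp_a}$ there. Hence $F=\Phi(\cdot,t,u)$ satisfies (3).

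**The flat gauge.** In a single chart, the same construction for the flat model gives
$$\Phi_a^0(x,u)=P_a(x)+u_a+\chi(x_n)(z-z^{\perp_a}).$$
The last term is tangent to $P_a$, and it is absent in interior charts. Again, $u''=0$ on $S$ implies (3).

To compare the gauges, project constant frames of the model spaces $W,W^\perp$ onto the actual ones along $S$, and transport them in $x_n$. In interior charts, project a constant normal frame. The first derivatives of these frames, and of $j$, are bounded in terms of $A$, $A^\partial$ and the curvatures above. No derivative of $A$ is involved. Also $\mathcal E=z+o(1)$ in $C^1$. Therefore
$$\Phi=\Phi^0+o(1)\quad\text{in }C^1\text{ with respect to }(x,u),\quad\text{for }|u|\le1,\ 0\le t\le1. \tag{14}$$

**Lemma 8.** *There is $\delta>0$ such that, for small $\varepsilon$, the following holds in either gauge. For $|u|+|Du|\le\delta$ and $u''|_S=0$, equations (4) and (5) are equivalent to a system (12) satisfying (13). In the flat gauge, $R$, $h$ and their derivatives are bounded independently of $F_0$, and $|D^2u|\le C(1+\sum_a|A_a|)$ with $C$ independent of $F_0$.*

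*Proof.* Let $M_a$ be $\partial_u\Phi_a$, followed by projection onto the normal space of $F_a$, and then by projection onto the model normal space. Equation (5) becomes
$$M_a(\partial_tu-g_a^{kl}\partial_{kl}u)=\text{a smooth function of }(x,t,u,Du).$$
By (14), the map $(M_a)_a$ and the matrices $(g_a^{kl})$ differ from the identity by $O(\delta)+o(1)$. Solving for $\partial_tu$ gives the first line of (12), with $|Q|=O(\delta)+o(1)$.

Likewise, $M_a\partial_{kl}u$ differs from the projection of $A_a(\partial_k,\partial_l)$ by a function of $(x,t,u,Du)$. This gives the bound on $D^2u$.

Next we linearise (4) at the flat model. At $\Gamma$, the variation of $\mu_a$ is $-\partial_nu_a$ plus a vector tangent to the edge. So the $Z$-component of $\sum_a\sigma_a\mu_a$ has linearisation
$$-\sum_a\sigma_a\partial_nu_a=-j^*\partial_nu.$$
The adjoint $j^*$ vanishes on $W^\perp$ and maps $W$ isomorphically onto $Z$. Define
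$$\mathcal B=-(j^*|_W)^{-1}\,\mathrm{pr}_Z\sum_a\sigma_a\mu_a,$$
where in the global gauge the sum is first pulled back by $d\exp$. The linearisation of $\mathcal B$ is $\partial_nu'$. The vector $\sum_a\sigma_a\mu_a$ is normal to the perturbed edge, so it vanishes exactly when $\mathcal B=0$.

At $B$, write $u=(iv,\,ie^{i\beta_1}u_n)$ in the model, with $v\in\mathbb R^{n-1}$ and $u_n\in\mathbb R$. Then $u''$ corresponds to $v$ and $u'$ to $u_n$. Modulo $\pi$ we have $\arg\zeta=\arg\det_{\mathbb C}DF$. Its linearisation is
$$\sum_{l<n}\partial_lv_l+\partial_nu_n=\partial_nu_n,$$
because $v=0$ on $S$. Define $\mathcal B$ to be the small representative of $\arg\zeta-\beta$ modulo $\pi$, times the generator $-J\mu$ of $W$ for the reference network. Again its linearisation is $\partial_nu'$.

In both cases $\partial\mathcal B/\partial(Du)$ involves only first derivatives of the gauge. By (14), the function $h=\partial_nu'-\mathcal B$ satisfies $|\partial h/\partial(Du)|=O(\delta)+o(1)$. Here $u''$ and its tangential derivatives are set to zero in $h$. Choose $\delta$, and then $\varepsilon$, small.

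Finally, in the flat gauge the coefficients involve only the model and the background. ∎

**Lemma 9.** *Let $F_a:D\to\mathbb C^n$ satisfy (3) at a time $t\le1$, on the chosen branch of $\Sigma$. Suppose $\|F_a-P_a\|_{C^1}\le\delta'$, with $\delta'$ and $\varepsilon$ small. Let $\Psi$ be either gauge. On $\frac34D$ there are a unique small $u$ and unique maps $\psi_a$ near the identity such that*
$$F_a\circ\psi_a=\Psi_a(\cdot,t,u).$$
*They satisfy $\|u\|_{C^1}+\|\psi_a-\mathrm{id}\|_{C^1}\le C\delta'+o(1)$. On $S$ we have $u''=0$, and the $\psi_a$ agree and take values in $S$. For a family $F$ that is smooth for $t>0$ and of class $W^{2,1}_p$, the function $u$ has the same regularity.*

*Proof.* Extend $F_a-P_a$ across $S$ with comparable $C^1$ norm. For fixed $x$, the map
$$((y_a)_a,u)\mapsto\big(P_a(y_a)-\Phi^0_a(x,u)\big)_a$$
is an affine isomorphism: its normal components determine $u$, and its tangential components then determine the $y_a$. The map with $F_a,\Psi_a$ in place of $P_a,\Phi_a^0$ is $C^1$-close to it. The inverse function theorem gives a unique nearby zero $(\psi_a(x),u(x))$, with the stated estimate.

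For $x\in S$, solve the same equation with all $y_a$ equal to one point of $S$, and with $u\in W$. By (3) this is a single equation, with values in $\mathbb C^n$ at $\Gamma$ and in $\mathbb R^n$ at $B$. In each case the target is $\mathbb R^{n-1}\oplus Z$, so the model map is again an isomorphism and there is a solution. By uniqueness it is the zero already found.

Thus $\psi_a$ preserves $\{x_n=0\}$. Being $C^1$-close to the identity, it also preserves $\{x_n\ge0\}$, so the extension of $F_a$ plays no role. The regularity follows by differentiating the defining identity. ∎

### 3.3 Local solutions in the global gauge

Write $\|u\|_1$ for the supremum of $|u|+|Du|$ over the charts. It is uniformly comparable to $\sup_L(|u|+|\nabla u|)$, and hence to the supremum over the sets $\frac14D$.

**Lemma 10.** *Let $u_1$ be smooth with $\|u_1\|_1<\delta$, and let it satisfy the boundary conditions of (12) at a time $t_1<1$. Then the system has a $W^{2,1}_p$ solution on some interval $[t_1,t_1+\tau]$ with initial value $u_1$. Any two such solutions agree for a short time.*

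*Proof.* Constants in this proof may depend on $F_0$ and $u_1$. Put $v=u-u_1$, and work in the global space $\mathbb X$ with $v''=0$ on the boundary. The equation solved for $\partial_tu$, and the operator $\mathcal B$, are globally defined. Write the system as $\mathcal Pv=\mathcal N(v)$, where $\mathcal P$ is the principal part of the linearised interior and boundary operators, frozen at $(t_1,u_1)$.

In chart $k$, cut off the coefficients $Q$ and $\partial h/\partial(Du)$ outside $\frac34D$. By (13), (P1) and (P3), for small $\tau$ the resulting operator is a small perturbation of the one in (P4). It has an inverse $\mathcal S_k$, bounded independently of $\tau$.

Choose cutoffs $\varphi_k$ supported in the sets $\frac12D$, with $\sum\varphi_k^2=1$, each agreeing on the three sheets where $x_n\le1$. Put $\mathcal S=\sum\varphi_k\mathcal S_k\varphi_k$. All commutators and lower-order terms are controlled by $|\cdot|_*$. By (P2), $\mathcal P\mathcal S$ and $\mathcal S\mathcal P$ tend to the identity in operator norm as $\tau\to0$. Hence $\mathcal P$ is invertible for small $\tau$, with uniformly bounded inverse.

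We have $\mathcal N(0)\to0$ as $\tau\to0$. Indeed, its interior part is bounded, and its boundary part is smooth and vanishes at $t_1$.

For $v,\tilde v$ in the unit ball of $\mathbb X$, put $y=v-\tilde v$. The mean value theorem gives
$$\mathcal N(v)-\mathcal N(\tilde v)=\big(Q_1\cdot D^2y+R_1\cdot(y,Dy),\ \ h_1\cdot Dy+h_0y\big).$$
By (P1), $\sup(|Q_1|+|h_1|)\le C\tau^{\kappa/2}$, while $\|R_1\|_{L^p}$, $\|h_0\|_\partial$ and $\|h_1\|_\partial$ are bounded. By (P1)–(P3), the Lipschitz constant of $\mathcal N$ on the unit ball tends to $0$ with $\tau$.

So $\mathcal P^{-1}\mathcal N$ is a contraction of the unit ball. Every solution lies in that ball once $\tau$ is small, which gives uniqueness. ∎

### 3.4 Proof of Proposition 6

Choose $\delta_1<\delta$, independent of $F_0$, with the following property for small $\varepsilon$. If $\|u\|_1\le\delta_1$, then Lemma 9 represents $F=\Phi(\cdot,t,u)$ in each flat gauge by a function $\hat u$ with $|\hat u|+|D\hat u|\le\delta$.

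By Lemmas 10 and 7(ii), there is a maximal interval $[0,\tau)$, $\tau\le1$, on which the global system has a solution with $u(\cdot,0)=0$ and $\|u\|_1<\delta_1$.

We estimate this solution in the flat gauges, where the constants are uniform. At $t=0$, Lemma 9 gives $\|\hat u\|_{C^1}=o(1)$, and Lemma 8 gives $\|\hat u\|_{C^2}\le C$. By Lemma 7(i) and (P1),
$$|\hat u|+|D\hat u|\le o(1)+Ct^{\kappa/2}\qquad\text{on }\tfrac12D\times[0,\tau),$$
with $C$ independent of $F_0$.

The component of $F_a\circ\psi_a$ normal to $P_a$ is exactly $\hat u_a$. By (14), the same component of $F_a$ is $u_a+o(1)$ in $C^1$. Since $\psi_a(\frac12D)\supset\frac14D$, we obtain
$$\|u(\cdot,t)\|_1\le o(1)+Ct^{\kappa/2}.$$
Fix $\varepsilon$ and $c_1\in(0,1)$, independent of $F_0$, so that the right side is at most $\delta_1/2$ for $t\le c_1$.

Suppose $\tau<c_1$. Lemma 7, now applied in the global gauge, shows that $u$ extends smoothly to $t=\tau$. Lemma 10 then extends it beyond $\tau$, a contradiction. So $\tau\ge c_1$. Undoing the scaling gives the existence time $c_1\varepsilon^2K(F_0)^{-2}$.

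By Lemma 7(ii), $\Lambda^2=O(t^{\kappa-1})$ near $0$, which is integrable.

Finally, let $\tilde F$ be another flow from $F_0$. For small $t$, Lemma 9 represents it in the global gauge. The local representations agree on overlaps by uniqueness. They define a solution $\tilde u\in W^{2,1}_p$ with $\tilde u(\cdot,0)=0$, and maps $\psi_t:L\to L$ that respect the boundary and $q$. Since $\psi_t\to\mathrm{id}$ in $C^1$, these maps are diffeomorphisms for small $t$. By Lemma 10, $\tilde u=u$ for a short time. ∎

## 4. Proof of Theorem 1

Proposition 6 gives a flow from $F_0$. It also shows that $\Lambda^2$ is integrable near $0$ for every flow from $F_0$. By Proposition 5, every such flow is Lagrangian. This proves part 1.

Suppose two flows satisfy $\tilde F_t=F_t\circ\psi_t$ for $t<t_1$, where $t_1>0$ and both exist beyond $t_1$. The $\psi_t$ are isometries of the induced metrics. Differentiating the identity in $t$ shows that $\partial_t\psi_t$ is bounded near $t_1$. So the $\psi_t$ converge to an isometry, which identifies the two networks at time $t_1$. By Proposition 6, the flows agree beyond $t_1$. This proves uniqueness.

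Two flows that agree up to reparametrisation on an open time interval can be joined. To do so, reparametrise the later one by $\psi_{s(t)}$, where $s$ is smooth, equals $t$ at first, and is eventually constant. Hence there is a maximal flow.

Suppose the maximal flow is confined and $T<T_0$. Proposition 6 applies at every $t<T$ with the same constant $c$. If $t+cK(t)^{-2}>T$, we could extend the flow past $T$. So $T-t\ge cK(t)^{-2}$, which is part 2. ∎

## 5. The boundary injectivity singularity

*Proof of Theorem 2.* By Theorem 1, it suffices to show that $\liminf_{t\to T}w\Lambda>0$, since then $K\le C\Lambda$ near $T$. Suppose instead that $w\Lambda\to0$ along times $t_i\to T$. Let $c_i$ be a geodesic realising the width $w_i$. It leaves $B$ orthogonally at $x_i$ and ends at $x_i'\in B$.

We claim that $c_i$ is also orthogonal to $B$ at $x_i'$ for large $i$. Extend $L$ slightly across its boundary. The curvature along $c_i$ is $O(\Lambda^2)$, and $|A^\partial|=O(\Lambda)$. So there is no focal point on $c_i$, and the normal exponential map is a local diffeomorphism at $(x_i,w_i)$. By the Gauss lemma, its length coordinate has gradient $\dot c_i$ at $x_i'$. If $\dot c_i$ were not normal to $B$, a nearby point of $B$ would have length coordinate less than $w_i$. Some normal geodesic would then return to $B$ sooner, contradicting the definition of $w_i$.

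Along $c_i$, the tangent plane of $L$ and the vector $dF(\dot c_i)$ change in $Y$ by $O(w_i\Lambda)\to0$. After passing to a subsequence, the following hold.

- The points $f(x_i)$ and $f(x_i')$ converge to points $y,y'\in\Sigma$ with $G_T(y)=G_T(y')$.
- The tangent planes of $L$ at both ends converge to one Lagrangian plane $P$.
- The outward conormals at the two ends converge to $\mu$ and $-\mu$, for a unit vector $\mu\in P$.

At a boundary point of a Lagrangian network, the conormal lies in $\mathbb C\nu$. By (4) it equals $\pm e^{i\beta}\nu$. So the tangent planes of $G_T$ at $y$ and $y'$ are
$$(P\cap\mu^\perp)\oplus\mathbb Re^{-i\beta(y,T)}\mu\qquad\text{and}\qquad(P\cap\mu^\perp)\oplus\mathbb Re^{-i\beta(y',T)}\mu.$$

It remains to show that $y\neq y'$. In coordinates on $Y$,
$$F(x_i')-F(x_i)=-w_i(\mu+o(1))\qquad\text{as }i\to\infty.$$
If $y=y'$, these would be secants of a single smoothly converging branch of $G_{t_i}$. Then $\mu$ would be tangent to $G_T$ at $y$. This is impossible, because $\sin\beta\neq0$.

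So $(y,y')$ is a degenerate double point, contrary to the hypothesis. ∎

**Sharpness.** Both examples below lie in $\mathbb C$ and have $\beta=\pi/2$. Products with the real torus in $\mathbb C^{n-1}/\mathbb Z^{2n-2}$ give examples in every dimension.

1. Let $\Sigma$ be the real axis, and let $L_t$ be the upper half-circle of radius $\sqrt{2(T-t)}$ about $0$. Both $\sup|A|$ and $1/w$ are constant multiples of $(T-t)^{-1/2}$. So the rates in Theorems 1 and 2 are optimal.

2. Let $\Sigma_t$ consist of the two circles with centres $\pm1$ and radius $r(t)=\sqrt{1+2(T-t)}$. Let $L_t$ be the real segment $[1-r(t),\,r(t)-1]$. This is a flow with $A\equiv0$, and its support remains smooth past $T$. Yet $w\to0$ at time $T$, when the circles become tangent. So alternative (c) of [ELW] can occur on its own, and the hypothesis on double points in Theorem 2 is needed.

## 6. Four or more sheets

*Proof of Theorem 3.* Let $Y=\mathbb C^n/(2\pi\mathbb Z)^{2n}$, with coordinates $x+iy$. Consider the Lagrangian graph $y=D\phi(x)$, where
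$$\phi=(2+\sin x_1)\sin^2x_n.$$
It contains $\Gamma=\{y=0,\ x_n\in\{0,\pi\}\}$. Cutting it along $\Gamma$ gives two sheets whose conormals cancel.

In the last complex coordinate, take $k-2$ smooth arcs from $0$ to $\pi$ whose tangent directions are equally spaced at each end. Their products with the real torus in the other coordinates are $k-2$ further Lagrangian sheets with boundary $\Gamma$. Their conormals also sum to zero. Together these form a Lagrangian network with $k$ sheets along each edge.

Suppose it were the initial value of a flow through Lagrangian networks. For $t>0$, equations (7) and (10) give $\xi_a=-\bar\omega(V,\cdot)$ on $\Gamma$, for every sheet $a$. Hence
$$d\arg(s_a/s_b)=\xi_a-\xi_b=0\quad\text{on }\Gamma.$$
Since $F_t\to F_0$ in $C^1$, the phases $\arg(s_a/s_b)$ are also locally constant at $t=0$.

But let $a$ be a sheet of the graph and $b$ a product sheet. At $t=0$,
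$$\arg(s_a/s_b)=\arctan(4+2\sin x_1)+\text{constant},$$
which is not locally constant. ∎
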